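\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the rigidity of the Holroyd--Liggett colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Holroyd--Liggett coloring is the only stationary $1$-dependent $4$-coloring of $\Z$ in which some pair of colors occupies the descent set of a sequence of independent uniform variables, and that their $2$-dependent $3$-coloring is characterized in the same way by the peak set. In both cases a decay condition on two-colored runs is already enough. We also construct a different ergodic $4$-coloring with the same binary marginals, so the assumption of $1$-dependence cannot be dropped.
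\end{abstract}

\maketitle

\section*{Introduction}

Schramm proved that $\Z$ has no stationary $1$-dependent proper $3$-coloring (see \cite{hsw}), and conjectured that it has no stationary finitely dependent coloring at all. Holroyd and Liggett \cite{hl} disproved this by constructing a $1$-dependent $4$-coloring $X^*$ and a $2$-dependent $3$-coloring $Y^*$. Colorings with other parameters were later found in \cite{hl2}, \cite{hhl}, \cite{fls}, but these two are extremal: in neither case can the number of colors or the range of dependence be lowered.

The extremal colorings have simple binary marginals. Let $(U_i)_{i\in\Z}$ be independent and uniform on $[0,1]$. The sites at which $X^*$ takes one of two given colors are distributed as the descent set $\{i:U_i>U_{i+1}\}$, and the sites at which $Y^*$ takes one given color are distributed as the peak set $\{i:U_{i-1}<U_i>U_{i+1}\}$. In the discussion following \cite[Theorem 4]{hl}, Holroyd and Liggett suggest that properties of this kind may characterize their processes, and they note that no other ergodic process is known to have the descent property for every pair of colors. They also conjecture that $X^*$ is the only stationary $1$-dependent $4$-coloring, and prove that in any such coloring the law of a single color class is forced. We are not aware of any earlier result that recovers a whole coloring from a marginal.

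In this paper we solve the characterization problem among colorings with the given range of dependence. For a stationary coloring $X$ let $r_n=\Prob(X_1,\dotsc,X_n\in\{1,2\})$, and consider the condition
\begin{equation*}
 r_n^{1/n}=o(n^{-1/3}). \label{decay}\tag{$*$}
\end{equation*}
For $X^*$ and $Y^*$ the left hand side is of order $n^{-1}$. We prove that a stationary $1$-dependent $4$-coloring satisfying \eqref{decay} has the law of $X^*$, and that a stationary $2$-dependent $3$-coloring satisfying \eqref{decay} has the law of $Y^*$. No symmetry is assumed, and the hypothesis concerns only one pair of colors. In particular, one descent marginal characterizes $X^*$ and one peak marginal characterizes $Y^*$. Without $1$-dependence the situation is different: we construct a second ergodic $4$-coloring all of whose binary marginals are those of $X^*$. We do not settle the unconditional uniqueness conjecture. Our results show that in any counterexample, two-colored runs must violate \eqref{decay} for each of the six pairs of colors.

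The proof has two parts. We first show that every coloring with the extremal parameters satisfies a functional equation $E(z)E(-z)=1$, where $E$ is a generating function for the $r_n$. Together with \eqref{decay}, this determines the $r_n$. We then compare two colorings by moving a long two-colored run from one end of a word to the other. Positivity at the two ends gives two growth estimates for the same entire function, and together they force it to vanish.

Section \ref{sec:background} reviews the results of \cite{hl} and introduces the algebra in which we calculate. The functional equation is established in Section \ref{sec:runs}, and the characterizations in Section \ref{sec:rigidity}. The second ergodic coloring is constructed in Section \ref{sec:marginals}.

\section{Finitely dependent colorings}\label{sec:background}

A \textit{$q$-coloring} is a process $X=(X_i)_{i\in\Z}$ with values in $\{1,\dotsc,q\}$ such that $X_i\neq X_{i+1}$ almost surely for all $i$. It is \textit{$k$-dependent} if $(X_j)_{j<i}$ and $(X_j)_{j\geq i+k}$ are independent for all $i$. All of our colorings will be stationary.

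Let $x=x_1\dotsb x_n$ be a word in the colors, and let $\pi$ be a permutation of $\{1,\dotsc,n\}$, where $\pi(i)$ is regarded as the arrival time of the site $i$. We call $\pi$ a \textit{proper building} of $x$ if, for each $t$, no two consecutive letters of the subword $(x_i:\pi(i)\leq t)$ are equal. We will use the following facts from \cite[Theorems 1 and 4, Corollary 12]{hl} and the construction given there.

\begin{theorem}\label{hl}
There are a $1$-dependent $4$-coloring $X^*$ and a $2$-dependent $3$-coloring $Y^*$, both invariant in law under permutations of the colors, such that:
\begin{enumerate}
\item $(\one[X^*_i\in\{1,2\}])_i$ has the law of the descent process $(\one[U_i>U_{i+1}])_i$.
\item $(\one[Y^*_i=3])_i$ has the law of the peak process $(\one[U_{i-1}<U_i>U_{i+1}])_i$.
\item There are $2^n(n+1)!$ pairs $(x,\pi)$ with $x\in\{1,2,3,4\}^n$ and $\pi$ a proper building of $x$. If such a pair is chosen uniformly, then $x$ has the law of $X^*_1\dotsb X^*_n$.
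\end{enumerate}
Moreover, in every $1$-dependent $4$-coloring each color has probability $1/4$. \qed
\end{theorem}

The descent process equals $1$ at $n$ given consecutive sites when $n+1$ of the $U_i$ are in decreasing order. The peak process vanishes at $n$ given consecutive sites when $n+2$ of the $U_i$ first decrease and then increase, either part being possibly empty. Hence
\begin{equation}\label{hlruns}
 r_n=\frac{1}{(n+1)!}\quad\text{for }X^*,\qquad r_n=\frac{2^{n+1}}{(n+2)!}\quad\text{for }Y^*,
\end{equation}
and both colorings satisfy \eqref{decay}.

\subsection{The algebra of words}

We will describe colorings algebraically through their cylinder probabilities, in the spirit of \cite{agkv}. From now on $(q,k)$ is either $(4,1)$ or $(3,2)$. Let $\mc A$ be the unital complex algebra with generators $a_1,\dotsc,a_q$ and relations $a_i^2=0$. Products of the generators will be called \textit{words}. A $q$-coloring $X$ defines a linear functional $\varphi$ on $\mc A$ by
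\begin{equation*}
 \varphi(1)=1,\qquad \varphi(a_{x_1}\dotsb a_{x_n})=\Prob(X_1=x_1,\dotsc,X_n=x_n),
\end{equation*}
and $\varphi$ determines the law of $X$. For any words $u,v$ we have
\begin{equation}\label{positive}
 0\leq\varphi(uv)\leq\min\{\varphi(u),\varphi(v)\}.
\end{equation}
Put $b=a_1+\dotsb+a_q$ and $p=b^k$. If $X$ is $k$-dependent, then
\begin{equation}\label{factor}
 \varphi(bu)=\varphi(ub)=\varphi(u),\qquad \varphi(upv)=\varphi(u)\varphi(v),\qquad (u,v\in\mc A).
\end{equation}

It is convenient to change generators. In both cases let $A=a_1+a_2$ and $S=a_1-a_2$, so that $r_n=\varphi(A^n)$ and
\begin{equation}\label{relS}
 SA=-AS,\qquad S^2=-A^2.
\end{equation}
If $q=4$, let $B=a_3+a_4=p-A$ and $T=a_3-a_4$. Then $TB=-BT$ and $T^2=-B^2$, that is,
\begin{equation}\label{rel4}
 TA+AT=Tp+pT,\qquad T^2=-(p-A)^2.
\end{equation}
If $q=3$, let $T=2b-A$. The relation $(b-A)^2=a_3^2=0$ reads $bA+Ab=p+A^2$, which gives
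\begin{equation}\label{rel3}
 TA+AT=2p,\qquad T^2=2p-A^2.
\end{equation}
In either case $A,p,S,T$ generate $\mc A$. Let $\mc A_d$ be the span of the monomials in these four letters which contain at most $d$ letters from $\{S,T\}$, and let $\mc A_d=0$ for $d<0$. A monomial in $S$ and $T$ is \textit{alternating} if it contains neither $SS$ nor $TT$.

\begin{lemma}\label{reduce}
Let $\varphi,\psi$ be the functionals of two $k$-dependent $q$-colorings, and let $d\geq0$. Suppose that $\varphi=\psi$ on $\mc A_{d-1}$, and that $\varphi(WA^m)=\psi(WA^m)$ for all $m\geq0$ and all alternating $W$ of length $d$. Then $\varphi=\psi$ on $\mc A_d$.
\end{lemma}

\begin{proof}
Consider a monomial in $A,p,S,T$ with at most $d$ letters from $\{S,T\}$. We argue by induction on its length $\ell$, the case $\ell=0$ being trivial. If the monomial has the form $upv$, apply \eqref{factor} and the induction hypothesis for $u$ and $v$.

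Otherwise, use \eqref{relS}--\eqref{rel3} to move each $A$ to the right. The error terms are monomials which contain $p$, have length at most $\ell$, and have at most $d$ letters from $\{S,T\}$, so they have just been dealt with. The remaining term is $\pm WA^m$, where $W$ is a monomial in $S,T$. Either $W$ is alternating of length $d$, or $WA^m\in\mc A_{d-1}$, since $S^2,T^2\in\mc A_0$.
\end{proof}

We extend functionals to $\mc A[[z]]$ coefficientwise, and write $R(z)=(1-zA)^{-1}=\sum_{m\geq 0}z^mA^m$. Since $T(1+zA)-(1-zA)T=z(TA+AT)$, we have
\begin{equation}\label{slide}
 R(z)S=SR(-z),\qquad R(z)T=TR(-z)+zR(z)(TA+AT)R(-z).
\end{equation}

\section{Two-colored runs}\label{sec:runs}

Fix a $k$-dependent $q$-coloring with functional $\varphi$, and define
\begin{equation*}
 E(z)=\begin{cases}1+z\,\varphi(R(z)),& q=4,\\ 1+2z+2z^2\varphi(R(z)),& q=3.\end{cases}
\end{equation*}
By \eqref{hlruns}, $E(z)=e^z$ for $X^*$ and $E(z)=e^{2z}$ for $Y^*$. We will show that $E(z)E(-z)=1$ always holds. Condition \eqref{decay} is not used until Corollary \ref{exponential}.

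\subsection{Four colors}

We begin with an identity that comes from conditioning a color to be absent for a long time on both sides of a word. The proof in \cite{hl} that each color has probability $1/4$ also rests on the gaps between occurrences of a color.

\begin{lemma}\label{critical}
Let $q=4$ and $w_i=1-2a_i$. If $u$ is a word which does not contain $a_i$, then $\varphi(w_iuw_i)=0$.
\end{lemma}

\begin{proof}
Write $w=w_i$, and let $c=p-a_i$ be the sum of the other three generators. Since $\varphi(a_i)=1/4$, we have $\varphi(w)=1/2$ and $\varphi(w^2)=\varphi(1-4a_i)=0$. For $v\in\mc A$, equation \eqref{factor} and the relation $a_iw=a_i$ give
\begin{equation*}
 \varphi(vc)=\varphi(v(1-a_i))=\tfrac12\varphi(v(1+w)),\qquad
 \varphi(vcw)=\tfrac12\varphi(v)-\varphi(va_i)=\tfrac12\varphi(vw).
\end{equation*}
By induction $\varphi(vc^n)=2^{-n}\varphi(v(1+nw))$, and in the same way $\varphi(c^nv)=2^{-n}\varphi((1+nw)v)$. For any word $u$ it follows that
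\begin{equation*}
 0\leq 4^n\varphi(c^nuc^n)=\varphi\bigl((1+nw)u(1+nw)\bigr).
\end{equation*}
Dividing by $n^2$ and letting $n\to\infty$, we find that $\varphi(wuw)\geq0$. The sum of these nonnegative numbers over all words $u$ of length $m$ not containing $a_i$ is
\begin{equation*}
 \varphi(wc^mw)=2^{-m}\varphi(w^2)=0,
\end{equation*}
so each of them vanishes.
\end{proof}

Let $Q(z)=(1-zB)^{-1}$ and $F(z)=1+z\,\varphi(Q(z))$. Since $A+B=p$, we have
\begin{equation}\label{resolvent}
 R(z)=Q(-z)+zR(z)pQ(-z)=Q(-z)+zQ(-z)pR(z).
\end{equation}
Applying \eqref{factor}, we obtain for every $u\in\mc A$
\begin{equation}\label{boundary4}
 \varphi(R(z)u)=E(z)\varphi(Q(-z)u),\qquad \varphi(uR(z))=E(z)\varphi(uQ(-z)).
\end{equation}
The case $u=1$ is equivalent to $E(z)F(-z)=1$. This is the well-known relation between the runs of ones and the runs of zeros in a binary $1$-dependent process (see e.g.\ \cite{bdf}). What is special to colorings is that $E=F$.

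\begin{proposition}\label{runs4}
In every $1$-dependent $4$-coloring we have $E=F$, and hence $E(z)E(-z)=1$. Moreover $\varphi(SA^m)=\varphi(TA^m)=0$ for all $m\geq0$.
\end{proposition}

\begin{proof}
We have $w_3=1-B-T$ and $w_4=1-B+T$. By \eqref{factor}, the term $1-B$ may be replaced by $p-B=A$ when it stands at either end of the argument of $\varphi$. So Lemma \ref{critical} gives $\varphi((A\pm T)A^m(A\pm T))=0$ for both choices of sign. Adding and subtracting, and using $\varphi(T)=0$, we get
\begin{equation}\label{sumdiff}
 \varphi(A^2R(z))+\varphi(TR(z)T)=0,\qquad \varphi(R(z)T)+\varphi(TR(z))=0.
\end{equation}

Put $\tau(z)=\varphi(TQ(z))=\varphi(Q(-z)T)$. By \eqref{boundary4},
\begin{equation}\label{tau}
 \varphi(R(z)T)=E(z)\tau(z),\qquad \varphi(TR(z))=E(z)\tau(-z),
\end{equation}
so the second equation in \eqref{sumdiff} says that $\tau$ is odd. Since $TQ(-z)T=-B^2Q(z)$, it follows from \eqref{resolvent} that
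\begin{equation*}
 \varphi(TR(z)T)=-\varphi(B^2Q(z))+z\,\varphi(TQ(-z))\varphi(R(z)T)=-\varphi(B^2Q(z))-zE(z)\tau(z)^2.
\end{equation*}
Now $\varphi(A)=\varphi(B)=1/2$, so $E(z)-F(z)=z^3\bigl(\varphi(A^2R(z))-\varphi(B^2Q(z))\bigr)$. The first equation in \eqref{sumdiff} therefore becomes
\begin{equation*}
 F=E\cdot(1-z^4\tau^2).
\end{equation*}
Exchanging the colors $1,2$ with $3,4$ gives likewise $E=F\cdot(1-z^4\sigma^2)$, where $\sigma(z)=\varphi(SR(z))$. Hence $(1-z^4\tau^2)(1-z^4\sigma^2)=1$, or
\begin{equation*}
 \sigma^2+\tau^2=z^4\sigma^2\tau^2.
\end{equation*}
Suppose that $\sigma$ and $\tau$ are not both zero, and let $j$ be the lowest degree occurring in either. Their coefficients are real, so the coefficient of $z^{2j}$ is positive on the left and zero on the right, which is impossible. Thus $\sigma=\tau=0$ and $E=F$. The last assertion follows from $\sigma=0$ and \eqref{tau}.
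\end{proof}

\subsection{Three colors}

Here the functional equation is a formal consequence of \eqref{factor}.

\begin{proposition}\label{runs3}
In every $2$-dependent $3$-coloring we have $E(z)E(-z)=1$, and for all $u\in\mc A$,
\begin{equation}\label{boundary3}
\begin{aligned}
 E(z)\varphi(R(-z)u)&=\varphi(u)+z\,\varphi(R(z)Tu),\\
 E(z)\varphi(uR(-z))&=\varphi(u)+z\,\varphi(uTR(z)).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Since $T=2b-A$, equation \eqref{factor} gives
\begin{equation}\label{endT}
 \varphi(Tu)=\varphi((2-A)u),\qquad \varphi(uT)=\varphi(u(2-A)).
\end{equation}
By \eqref{slide} and \eqref{rel3},
\begin{equation*}
 z\,\varphi(R(z)Tu)=\varphi\bigl(z(2-A)R(-z)u\bigr)+2z^2\varphi(R(z))\varphi(R(-z)u).
\end{equation*}
As $z(2-A)R(-z)=(1+2z)R(-z)-1$, this is the first equation in \eqref{boundary3}. The second is the first applied to the reversed coloring $(X_{-i})_i$, which has the same $E$.

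Now let $f(z)=\varphi(R(z))$. By \eqref{endT} we have $z\,\varphi(R(z)T)=(2z-1)f(z)+1$, so the case $u=1$ of \eqref{boundary3} reads
\begin{equation*}
 E(z)f(-z)=(2z-1)f(z)+2.
\end{equation*}
Multiply by $2z^2$ and substitute $2z^2f(\pm z)=E(\pm z)-1\mp2z$. The left hand side becomes $E(z)E(-z)+(2z-1)E(z)$ and the right hand side becomes $(2z-1)E(z)+1$.
\end{proof}

\begin{corollary}\label{exponential}
Suppose that \eqref{decay} holds. Then $E(z)=e^z$ if $q=4$, and $E(z)=e^{2z}$ if $q=3$. Equivalently, the numbers $r_n$ are given by \eqref{hlruns}.
\end{corollary}

\begin{proof}
Write $E(z)=\sum e_nz^n$, so that $e_n$ equals $r_{n-1}$ or $2r_{n-2}$ for $n\geq2$. By \eqref{decay}, for each $\varepsilon>0$ there is a $C$ such that $e_n\leq C\varepsilon^n(n!)^{-1/3}$ for all $n$. Since $t^n(n!)^{-1/3}\leq e^{t^3/3}$ for $t\geq0$, the function $E$ is entire and
\begin{equation*}
 |E(z)|\leq C\sum_{n\geq0}2^{-n}\frac{(2\varepsilon|z|)^n}{(n!)^{1/3}}\leq 2C\exp\bigl(\tfrac83\varepsilon^3|z|^3\bigr).
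\end{equation*}
By Propositions \ref{runs4} and \ref{runs3} we have $E(z)E(-z)=1$. So $E$ has no zeros, and $E=e^g$ for an odd entire function $g$. The estimate above gives $\max_{|z|=\rho}\re g(z)=o(\rho^3)$, and it follows from the Borel--Carath\'eodory inequality \cite[\S5.5]{tit} that $g$ is a polynomial of degree at most $2$. Being odd, it is equal to $e_1z$.
\end{proof}

\begin{remark}
The exponent in \eqref{decay} is the best one for this argument. The series $e^{z+\varepsilon z^3}$, $\varepsilon>0$, satisfies the functional equation and has positive coefficients $e_n$ with $e_n^{1/n}=O(n^{-1/3})$. We do not know whether such a series can arise from a coloring.
\end{remark}

\section{Rigidity}\label{sec:rigidity}

We now show that the values \eqref{hlruns} determine the entire coloring. The analytic ingredient is the following form of Liouville's theorem.

\begin{lemma}\label{liouville}
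Let $H$ be an entire function, and suppose that $|H(z)|\leq Ce^{c(|z|-|\re z|)}$ for some $C,c>0$ and all $z$. Then $H$ is constant.
\end{lemma}

\begin{proof}
Fix $0<\eta<\pi/2$ and let $\kappa=c\tan(\eta/2)$, so that $\kappa\sin\eta=c(1-\cos\eta)$. The function $H(z)e^{i\kappa z}$ is of exponential type, and it is bounded by $C$ on the rays $\arg z=\eta$ and $\arg z=\pi-\eta$. These rays enclose a sector of opening less than $\pi$, so by the Phragm\'en--Lindel\"of theorem \cite[\S5.61]{tit} the same bound holds throughout the sector. Letting $\eta\to0$, we get $|H|\leq C$ on the upper half-plane. The same argument applies to $H(-z)$, so $H$ is bounded.
\end{proof}

\begin{theorem}\label{four}
A $1$-dependent $4$-coloring which satisfies \eqref{decay} has the law of $X^*$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the functional of the given coloring, let $\psi$ be that of $X^*$, and put $\Delta=\varphi-\psi$. By Corollary \ref{exponential} and Proposition \ref{runs4}, both functionals have $E(z)=F(z)=e^z$. In other words, both take the value $1/(m+1)!$ on $A^m$ and on $B^m$.

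Fix $u\in\mc A$. By \eqref{positive}, the values of $\varphi$ and $\psi$ on $A^mu$, $uA^m$, $B^mu$ and $uB^m$ are $O(1/(m+1)!)$. So the series in \eqref{boundary4} define entire functions. Estimating $\varphi(R(z)u)$ directly and also by means of \eqref{boundary4}, and doing the same for $\psi$ and on the right, we obtain
\begin{equation}\label{growth}
 |z\,\Delta(R(z)u)|+|z\,\Delta(uR(z))|\leq C_u\,e^{|z|}\min\{1,e^{\re z}\}.
\end{equation}

We prove by induction on $d$ that $\Delta$ vanishes on $\mc A_d$. For $d=0$ and $d=1$ this follows from Lemma \ref{reduce}, since $\Delta(A^m)=0$ and, by Proposition \ref{runs4}, $\Delta(SA^m)=\Delta(TA^m)=0$. So let $d\geq2$, assume that $\Delta$ vanishes on $\mc A_{d-1}$, and let $W=L_1\dotsb L_d$ be alternating. For $0\leq j\leq d$ define
\begin{equation*}
 G_j(z)=\Delta\bigl(L_1\dotsb L_j\,R((-1)^jz)\,L_{j+1}\dotsb L_d\bigr).
\end{equation*}
By Lemma \ref{reduce} it suffices to show that $G_d=0$.

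We first compare $G_{j-1}$ with $G_j$. If $L_j=S$ they are equal by \eqref{slide}. Suppose that $L_j=T$, and write $W=uTv$ and $\zeta=(-1)^{j-1}z$. By \eqref{slide} and \eqref{rel4},
\begin{equation*}
 G_{j-1}-G_j=\zeta\,\Delta\bigl(uR(\zeta)T\,p\,R(-\zeta)v\bigr)+\zeta\,\Delta\bigl(uR(\zeta)\,p\,TR(-\zeta)v\bigr).
\end{equation*}
Both $\varphi$ and $\psi$ factor at $p$, and they agree on each factor whose coefficients lie in $\mc A_{d-1}$. Hence the first term vanishes unless $j=d$, in which case it equals $\zeta\varphi(R(-\zeta))G_{d-1}=(1-e^{-\zeta})G_{d-1}$. The second term vanishes unless $j=1$, in which case it equals $z\varphi(R(z))G_1=(e^z-1)G_1$.

It follows that $G_1=\dotsb=G_{d-1}$, and we denote this series by $G$. With $z'=(-1)^dz$, the relations at the two ends are
\begin{equation*}
 G(z)=\begin{cases}\Delta(R(z)W),&L_1=S,\\ e^{-z}\Delta(R(z)W),&L_1=T,\end{cases}
 \qquad
 G(z)=\begin{cases}\Delta(WR(z')),&L_d=S,\\ e^{-z'}\Delta(WR(z')),&L_d=T.\end{cases}
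\end{equation*}
In particular $G$ is entire. Put $\epsilon_j=1$ if $L_j=S$ and $\epsilon_j=-1$ if $L_j=T$. Applying \eqref{growth} to the two formulas gives
\begin{equation*}
 |zG(z)|\leq C_We^{|z|+\epsilon_1\re z},\qquad |zG(z)|\leq C_We^{|z|+(-1)^d\epsilon_d\re z}.
\end{equation*}
Because $W$ is alternating, $(-1)^d\epsilon_d=-\epsilon_1$. Therefore $|zG(z)|\leq C_We^{|z|-|\re z|}$, and Lemma \ref{liouville} shows that $zG(z)$ is constant. It vanishes at $0$, so $G=0$ and hence $G_d=0$.
\end{proof}

\begin{theorem}\label{three}
A $2$-dependent $3$-coloring which satisfies \eqref{decay} has the law of $Y^*$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the functional of the given coloring, let $\psi$ be that of $Y^*$, and put $\Delta=\varphi-\psi$. By Corollary \ref{exponential}, both have $E(z)=e^{2z}$ and take the value $2^{m+1}/(m+2)!$ on $A^m$. For fixed $u\in\mc A$, \eqref{positive} then gives $|z^2\varphi(R(z)Tu)|\leq Ce^{2|z|}$. Replacing $z$ by $-z$ in \eqref{boundary3}, we have
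\begin{equation*}
 z\,\varphi(R(z)u)=e^{2z}\bigl(z\,\varphi(u)-z^2\varphi(R(-z)Tu)\bigr).
\end{equation*}
The same reasoning applies to $\psi$ and on the right, so that
\begin{equation}\label{growth3}
 |z\,\Delta(R(z)u)|+|z\,\Delta(uR(z))|\leq C_u\,e^{2|z|+2\re z}.
\end{equation}

By Lemma \ref{reduce}, $\Delta$ vanishes on $\mc A_0$. Let $d\geq1$, assume that $\Delta$ vanishes on $\mc A_{d-1}$, and let $W$ be alternating of length $d$. When $R$ is moved past a letter $T$ of $W=uTv$, the error term given by \eqref{slide} and \eqref{rel3} is $2\zeta\,uR(\zeta)\,p\,R(-\zeta)v$ with $\zeta=\pm z$. The factors on either side of $p$ have coefficients in $\mc A_{d-1}$, so $\Delta$ vanishes on this term. Hence
\begin{equation*}
 G(z):=\Delta(R(z)W)=\Delta\bigl(WR((-1)^dz)\bigr).
\end{equation*}
If $W$ ends with $T$, then the first expression vanishes by \eqref{endT} and the induction hypothesis. If $W$ begins with $T$, the second vanishes for the same reason. Otherwise $W$ begins and ends with $S$, so $d$ is odd and \eqref{growth3} gives $|zG(z)|\leq C_We^{2(|z|-|\re z|)}$. Then $G=0$ by Lemma \ref{liouville}. In every case $\Delta(WA^m)=0$ for all $m$, and Lemma \ref{reduce} completes the induction.
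\end{proof}

We can now state the characterizations by marginals.

\begin{corollary}\label{characterize}\hfill
\begin{enumerate}
\item If $X$ is a $1$-dependent $4$-coloring and $(\one[X_i\in I])_i$ is the descent process for some pair of colors $I$, then $X$ has the law of $X^*$.
\item If $Y$ is a $2$-dependent $3$-coloring and $(\one[Y_i=j])_i$ is the peak process for some color $j$, then $Y$ has the law of $Y^*$.
\item If $X$ is any stationary $1$-dependent process with values in $\{1,2,3,4\}$ and $(\one[X_i\in I])_i$ is the descent process for every pair $I$, then $X$ has the law of $X^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) and (2) we may permute the colors so that $I=\{1,2\}$ and $j=3$. Then \eqref{hlruns} holds, and Theorems \ref{four} and \ref{three} apply.

For (3), consider the three partitions of the colors into two pairs. For each of them, $X_0$ and $X_1$ lie in the same pair with probability $1/3$. Two distinct colors lie in the same pair for exactly one partition, and two equal colors for all three. Summing, we get $1=1+2\,\Prob(X_0=X_1)$. So $X$ is a coloring, and (1) applies.
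\end{proof}

\begin{remark}
Theorem \ref{four} may also be read as a gap statement. For $X^*$ we have $r_n^{1/n}\sim e/n$. For any other $1$-dependent $4$-coloring, and for any pair of colors in place of $\{1,2\}$, we must have $\limsup_n n^{1/3}r_n^{1/n}>0$.
\end{remark}

\section{Colorings with the same marginals}\label{sec:marginals}

We finish by showing that $1$-dependence cannot be replaced by ergodicity in Corollary \ref{characterize}. We use the finite model in Theorem \ref{hl}(3), together with the observation that a site which arrives between two others has exactly two colors available. The same observation underlies the construction in \cite{hol}.

Let $(x,\pi)$ be a uniformly chosen word of length $n$ in four colors with a proper building. Call a site $1<j<n$ \textit{late} if it arrives after both $j-1$ and $j+1$, and let $\mc F$ be the $\sigma$-algebra generated by $\pi$ and the colors of the sites which are not late. No two late sites are adjacent. The two neighbors of a late site $j$ are consecutive in the subword just before $j$ arrives, so they have different colors, and from then on $j$ is adjacent only to them. Consequently, given $\mc F$, the colors of the late sites are independent, and each is uniform on the two colors not used by its neighbors.

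Say that $j$ is \textit{marked} if $j+1$, $j+4$ and $j+7$ are late and
\begin{equation*}
 (x_j,\dotsc,x_{j+8})=(1,\ast,2,\;1,\ast,3,\;1,\ast,4),
\end{equation*}
where the stars are arbitrary. The six unstarred sites are then not late, so the set of marked sites is $\mc F$-measurable. Different marked sites have disjoint sets of stars, because the color to the right of a star determines $j$.

\begin{lemma}\label{marks}
There is a $c>0$ such that the expected number of marked sites is at least $cn$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\theta=\Prob(X^*_1\dotsb X^*_6=121314)$. This is positive, since the identity is a proper building of $121314$. Put $\eta=\theta/12$ and $m=n-3$. In a uniform pair of length $m$, call an occurrence of $121314$ \textit{early} if its six sites have all arrived by time $(1-\eta)m$. At most $\eta m+1$ sites arrive after that time, and each lies in at most six occurrences. So the expected number of early occurrences is at least
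\begin{equation*}
 (m-5)\theta-6(\eta m+1)\geq\theta m/4
\end{equation*}
for large $m$.

Given a pair with an early occurrence, insert a new site in the middle of each of its three blocks $12$, $13$ and $14$. Color the new sites properly, which can be done in $8$ ways. Then place them in the order of arrival after all of the sites that had arrived by time $(1-\eta)m$, which can be done in at least $(\eta m)^3$ ways. The result is a word of length $n$ with a proper building and a distinguished marked site, and all of the choices can be recovered from it. By Theorem \ref{hl}(3), the expected number of marked sites is therefore at least
\begin{equation*}
 \frac{2^m(m+1)!}{2^n(n+1)!}\cdot\frac{\theta m}{4}\cdot8(\eta m)^3=\frac{\theta\eta^3m^4}{4(n+1)n(n-1)},
\end{equation*}
which grows linearly in $n$.
\end{proof}

\begin{theorem}\label{other}
There is an ergodic stationary $4$-coloring $X'$, not equal in law to $X^*$, such that $(\one[X'_i\in I])_i$ and $(\one[X^*_i\in I])_i$ have the same law for every $I\subset\{1,2,3,4\}$.
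\end{theorem}

\begin{proof}
Given $\mc F$, the colors $(\alpha,\beta,\gamma)$ at the stars of a marked site are uniform on $\{3,4\}\times\{2,4\}\times\{2,3\}$. Form a word $x'$ from $x$ by resetting, at every marked site, $\gamma=2$ if exactly one of $\alpha,\beta$ equals $4$, and $\gamma=3$ otherwise. Then $x'$ is still properly colored. Given $\mc F$, the new triples are independent of each other and of the remaining late sites, and any two coordinates of a triple have the same joint law as before.

For any $I$, the function $\one_I$ takes the same value at two of the colors $2,3,4$. It is therefore constant on one of the sets $\{3,4\}$, $\{2,4\}$, $\{2,3\}$. So the sequence $(\one_I(x'_i))_i$ depends on at most two coordinates of each triple, and it has the same law as $(\one_I(x_i))_i$.

Now count occurrences of the word $y=4214313$. An interval of seven sites contains all three stars of a marked site $j$ only if it is $\{j+1,\dotsc,j+7\}$. On such an interval, the conditional probability of seeing $y$ has risen from $1/8$ to $1/4$. On every other interval of seven sites the conditional law is unchanged. By Lemma \ref{marks}, the expected number of occurrences of $y$ in $x'$ exceeds that in $x$ by at least $cn/8$.

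Extend $x'$ arbitrarily to $\Z$, move the origin to an independent uniform site of $\{1,\dotsc,n\}$, and let $\mu$ be a weak limit point of the resulting laws as $n\to\infty$. Then $\mu$ is the law of a stationary $4$-coloring. It has the same image as $X^*$ under each $\one_I$, and it gives the word $y$ a strictly larger probability than $X^*$ does. Each process $(\one[X^*_i\in I])_i$ is $1$-dependent and hence ergodic, so almost every ergodic component of $\mu$ has these same images. The components which give $y$ a larger probability than $X^*$ form a set of positive measure, and we take $X'$ to be one with both properties.
\end{proof}

\begin{remark}
By Corollary \ref{characterize}, the coloring $X'$ is not $1$-dependent. We do not know whether it can be chosen to be finitely dependent.
\end{remark}

\end{document}
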